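# Superpolynomial speedups from every quantum circuit that is far from sparse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hallgren and Harrow showed that almost any quantum circuit yields a superpolynomial oracle speedup. Brandão and Horodecki made the speedup exponential for circuits whose matrix entries are all exponentially small, and asked which circuits give speedups.

We answer this question for algorithms that alternate a circuit with phase queries a constant number of times. If the circuit is approximately the sum of a row-sparse and a column-sparse matrix, every such algorithm can be simulated with polynomially many classical queries. Otherwise, one use of the circuit and one query achieve constant advantage on a problem outside the polynomial hierarchy. We determine the classical query complexity up to a square. It follows that every $(\alpha,\beta)$-dispersing circuit gives an $O(1)$ vs. $\Omega(2^{\alpha n/2}/\sqrt n)$ separation, and that random circuits give superpolynomial speedups exactly when they have $\omega(\log n)$ gates.

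## 1 Background

The early quantum speedups all used a Fourier transform, which raises the question of what else could take its place. Hallgren and Harrow [HH08] generalized the recursive construction of Bernstein and Vazirani [BV97] to any *dispersing* circuit, meaning one that spreads many basis states over most of the basis. They obtained an $n^{O(1)}$ vs. $n^{\Omega(\log n)}$ separation from every Fourier transform and from most random circuits of length $O(n^3)$. They noted that their problem cannot place BQP outside NP, and left this limitation open.

Brandão and Horodecki [BH13] used Aaronson's Forrelation problem [Aar10] to get exponential separations from *flat* circuits, whose entries are all exponentially small. These include most random circuits of length $O(n^2)$. They also showed that their problem is easy for approximately sparse circuits. Most circuits between the two extremes were left unclassified.

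Later work strengthened the lower bounds in the flat case. Raz and Tal [RT22] placed Forrelation outside the polynomial hierarchy (PH). The works [Tal20, SSW21, BS21] reached the optimal $\lceil k/2\rceil$ vs. $\tilde\Omega(N^{1-1/k})$ separations, using Hadamard or Haar-random orthogonal matrices of order $N$. Amidi [Ami26] showed that one quantum query is worth at most $\Theta(\sqrt{N/\log N})$ classical queries, and that optimally flat orthogonal matrices attain this.

In the other direction, Stahlke [Sta14], extending Van den Nest [VdN11], showed that a speedup requires large *interference producing capacity*. Grillo and Marquezino [GM16] showed that it requires an acceptance probability of large Fourier $L_1$ norm.

Our main result is that Stahlke's necessary condition, once smoothed, is also sufficient. This replaces "almost any circuit" by a criterion that applies to every circuit. We also prove a converse to the condition of [GM16] for all one-query algorithms.

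The difficulty is to find hard inputs for an arbitrary unitary $U$. The earlier Forrelation bounds round a Gaussian vector $v$ together with $Uv$, and a single large entry of $U$ makes this distribution easy to recognize. Discarding the large entries is not enough, since there are circuits that barely move any basis state and still give exponential speedups (Example 14). We instead obtain the hard distribution by convex duality from the failure of the classical simulation. The analysis of that distribution uses Krivine's tensor construction [Kri79], Gaussian interpolation [RT22, Wu22, BS21] and Tal's Fourier bounds [Tal17, Tal20].

## 2 Statement of results

Let $U$ be an $N\times N$ unitary with $N\ge2$, and let $n=\lceil\log_2N\rceil$. We write $\|V\|$ for the operator norm, $|V|$ for the entrywise absolute value, and $\langle A,B\rangle=\sum\overline{A_{yx}}B_{yx}$. For $f:[N]\to\{\pm1\}$, the phase oracle is $O_f|x\rangle=f(x)|x\rangle$.

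**Definition 1.** Fix unit vectors $\varphi,\psi$ and a constant $\eta>0$, and let $r=\lceil8/\eta^2\rceil$. In the problem $\mathrm{Forr}_\eta(U,\varphi,\psi)$ we are given oracles $f_j,g_j:[N]\to\{\pm1\}$ for $j\in[r]$. We must decide whether
$$\Phi=\frac1r\sum_{j=1}^r\operatorname{Re}\,\langle\psi|O_{g_j}UO_{f_j}|\varphi\rangle$$
is at least $\eta$ or at most $-\eta$, promised that one of these holds.

Let $R_\eta(U)$ be its bounded-error randomized query complexity. Let $S_{\eta,d}(U)$ be the least size of an unbounded fan-in Boolean circuit of depth $d\geq 2$ that solves it. Both quantities are maximized over $\varphi,\psi$.

The quantum algorithm is that of [AA18]. Choose $j$ at random and prepare $(|0\rangle|\varphi\rangle+|1\rangle|\psi\rangle)/\sqrt2$. One query applies $O_{f_j}$ in the first branch and $O_{g_j}$ in the second. Apply $U$ in the first branch, and measure the control qubit in the Hadamard basis. The outcome $+$ has probability $(1+\Phi)/2$, so $O(1)$ repetitions solve the problem.

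**Definition 2.** The *capacity* of a matrix is $I(V)=\|\,|V|\,\|$, as in [Sta14]. The *smoothed capacity* of $U$ is
$$I_\varepsilon(U)=\min\{I(V):\|U-V\|\le\varepsilon\}.$$
Let $s_\varepsilon(U)$ be the least $s$ such that $\|U-V'-V''\|\le\varepsilon$ for some $V'$ with at most $s$ nonzero entries per row and some $V''$ with at most $s$ nonzero entries per column.

Implied constants below may depend on $\eta$ and $d$, but never on $U$ or $N$.

**Theorem 3.** For every unitary $U$ and every $0<\eta<1/104$,
$$\Omega\!\left(\frac{I_{104\eta}(U)}{\sqrt n}\right)\le R_\eta(U)\le O\!\left(I_{\eta/2}(U)^2\right),
\qquad
\log S_{\eta,d}(U)\ge\Omega\!\left(I_{104\eta}(U)^{1/(2d-2)}\right).$$

Both exponents in the query bounds are best possible (Appendix B).

A *$k$-use amplitude* of $U$ is an expression $\langle\psi|O_kW_kO_{k-1}\cdots W_1O_0|\varphi\rangle$, where each $W_i$ is $U$ or $U^\dagger$, and each $O_i$ is a phase oracle or the identity.

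**Theorem 4.** For any sequence of $n$-qubit unitaries $U_n$, the following are equivalent.

1. For every $\varepsilon>0$, $I_\varepsilon(U_n)\le\mathrm{poly}(n)$.
2. For every $\varepsilon>0$, $s_\varepsilon(U_n)\le\mathrm{poly}(n)$.
3. For all constants $k$ and $\tau>0$, every $k$-use amplitude of $U_n$ can be estimated within $\tau$ using $\mathrm{poly}(n)$ classical queries.
4. For every $\eta>0$, $R_\eta(U_n)\le\mathrm{poly}(n)$.
5. For every $\eta>0$ there is a $d$ with $S_{\eta,d}(U_n)\le2^{\mathrm{poly}(n)}$.

So a circuit family that gives any superpolynomial speedup in this model gives one with a single use, and gives an oracle separating BQP from PH (Corollary 12).

We then apply the method to the families studied in [HH08]. Theorem 13 shows that every dispersing or pseudo-dispersing circuit gives an exponential speedup and a problem outside PH. This removes the limitation left open there. Theorem 15 shows that a random circuit of length $t$ has classical cost $2^{\Theta(\min(t,n))}$. Finally, Theorem 17 treats all one-query algorithms.

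Our upper bounds count queries, not running time. The restriction to constant $k$ is needed: a Hadamard gate followed by a cyclic shift of the qubits has capacity $\sqrt2$, but its $n$th power is $H^{\otimes n}$. We do not improve the exponent $1-1/k$ for the Hadamard transform itself.

## 3 Lower bounds from small correlations

In this section we isolate a certificate of classical hardness. The later sections construct such certificates.

**Definition 5.** A real matrix $C$ is a *correlation matrix* if $C_{yx}=\langle u_y,v_x\rangle$ for real vectors $u_y,v_x$ of norm at most 1. Put $B_{yx}=\operatorname{Re}(\overline{\psi_y}U_{yx}\varphi_x)$. A *$(\delta,\gamma)$-witness* for $(U,\varphi,\psi)$ is a correlation matrix $C$ with
$$\max_{y,x}|C_{yx}|\le\delta\qquad\text{and}\qquad\langle B,C\rangle\ge\gamma.$$

**Theorem 6.** Suppose $(U,\varphi,\psi)$ has a $(\delta,\gamma)$-witness and $\eta\le\gamma/26$. Then $\mathrm{Forr}_\eta(U,\varphi,\psi)$ requires $\Omega(\max\{\delta^{-1}/\sqrt n,\ \delta^{-1/2}\})$ randomized queries. It also requires depth-$d$ circuits of size $\exp(\Omega(\delta^{-1/(2d-2)}))$.

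The proof needs a lemma and a known fact. For a function $F$ on a Boolean cube, $F_\pi$ denotes its restriction by a partial assignment $\pi$. We write $L_2(F)=\sum_{|S|=2}|\hat F(S)|$.

**Lemma 7.** Let $C$ be a correlation matrix with rows $Y$ and columns $X$, and let $\kappa=\sin(1)/(4e)>1/13$. There are distributions $D_+$ and $D_-$ on pairs $f:X\to\{\pm1\}$, $g:Y\to\{\pm1\}$ with the following properties.

(a) $\mathbf E_{D_\pm}[g(y)f(x)]=\pm\kappa C_{yx}$. The marginal law of $f$ is the same under $D_+$ and $D_-$, and so is that of $g$.

(b) For every $r$ and every real function $F$ of $r$ such pairs,
$$\left|\mathbf E_{D_+^r}F-\mathbf E_{D_-^r}F\right|\le2\max_\pi\sum_{j,y,x}|C_{yx}|\,\big|\widehat{F_\pi}(\{f_j(x),g_j(y)\})\big|.$$

*Proof.* Write $\arcsin s=\sum_{m\ge0}a_ms^{2m+1}$. Then $a_m>0$ and $\operatorname{arcsinh}s=\sum_m(-1)^ma_ms^{2m+1}$. Let $c=\sin1$ and $b_m=a_mc^{2m+1}$, so that $\sum_mb_m=1$. Following Krivine, define
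$$u'_y=\bigoplus_m(-1)^m\sqrt{b_m}\,u_y^{\otimes(2m+1)},\qquad v'_x=\bigoplus_m\sqrt{b_m}\,v_x^{\otimes(2m+1)}.$$
These vectors have norm at most 1, and
$$\Gamma_{yx}:=\langle u'_y,v'_x\rangle=\operatorname{arcsinh}(cC_{yx}),\qquad|\Gamma_{yx}|\le|C_{yx}|.$$

Pad the vectors to unit length using new, mutually orthogonal directions. Let $\Sigma_1$ be their Gram matrix, and let $\Sigma_t$ be obtained by multiplying its $X$–$Y$ blocks by $t$. The matrix $\Sigma_{-1}$ is also a Gram matrix, so $\Sigma_t$ is positive semidefinite for all $|t|\le1$.

To sample $D_\pm$, draw $Z\sim N(0,\Sigma_{\pm1})$. Then choose the bits independently, giving bit $i$ the mean $\frac12\sin Z_i$.

For standard Gaussians $Z,Z'$ with covariance $\rho$,
$$\mathbf E[\sin Z\sin Z']=\tfrac12\big(e^{-1+\rho}-e^{-1-\rho}\big)=e^{-1}\sinh\rho.$$
This gives the first claim of (a). The second holds because the diagonal blocks of $\Sigma_t$ do not depend on $t$.

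For (b), extend $F$ multilinearly and set $G(Z)=F(\frac12\sin Z)$. Let $Z_t$ consist of $r$ independent samples of $N(0,\Sigma_t)$. Then $\mathbf E_{D_\pm^r}F=\mathbf E\,G(Z_{\pm1})$, and
$$\frac d{dt}\mathbf E\,G(Z_t)=\sum_{j,y,x}\Gamma_{yx}\,\mathbf E\,\partial_{j,x}\partial_{j,y}G(Z_t).\tag{1}$$
Indeed, $G$ is a linear combination of functions $e^{i\omega\cdot Z}$. For each of these, (1) follows by differentiating the Gaussian characteristic function.

Now fix $Z$ and put $\mu=\frac12\sin Z$. We use the random restriction of [CHHL19, Wu22]. Independently for each $i$, let $\pi$ leave bit $i$ free with probability $\frac12$, and set it to $\pm1$ with probability $\frac14\pm\frac{\mu_i}2$. Multilinearity gives $\mathbf E_\pi F_\pi(w)=F(\mu+w/2)$. Therefore, for $i\ne i'$,
$$\partial_i\partial_{i'}G(Z)=\tfrac14\cos Z_i\cos Z_{i'}\,(\partial_i\partial_{i'}F)(\mu)=\cos Z_i\cos Z_{i'}\;\mathbf E_\pi\widehat{F_\pi}(\{i,i'\}).$$
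So the absolute value of (1) is at most the maximum in (b). Integrating over $t\in[-1,1]$ finishes the proof. ∎

**Fact 8.** Let $F:\{\pm1\}^m\to\{0,1\}$ with $m\ge2$.

- If $F$ has a decision tree of depth $T$, then $L_2(F)=O(T\sqrt{\log m})$ [Tal20]. Summing over the leaves also gives $L_2(F)\le T^2$.
- If $F$ has a circuit of depth $d\ge2$ and size $S\ge2$, then $L_2(F)=O((\log S)^{2d-2})$ [Tal17].

*Proof of Theorem 6.* Draw the input from $D_\pm^r$. By Lemma 7(a), $\Phi$ is an average of $r$ independent variables in $[-1,1]$ with mean $\pm\kappa\langle B,C\rangle$, and $\kappa\langle B,C\rangle\ge2\eta$. By Hoeffding's inequality, $\pm\Phi\ge\eta$ except with probability $e^{-r\eta^2/2}<0.02$.

An algorithm with error at most $1/3$ therefore distinguishes the two distributions with advantage at least $1/4$. So does some fixing $F$ of its random bits, and so does any circuit $F$ that solves the problem. By Lemma 7(b), some restriction satisfies
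$$\sum_{j,y,x}|C_{yx}|\,\big|\widehat{F_\pi}(\{f_j(x),g_j(y)\})\big|\ge\frac18.\tag{2}$$
Hence $L_2(F_\pi)\ge1/(8\delta)$. Restrictions do not increase depth or size, so Fact 8 with $m=2rN$ gives all the bounds. ∎

## 4 Smoothed capacity determines the speedup

We first show that large smoothed capacity always supplies a witness.

**Lemma 9.** Let $0<\varepsilon<1$ and $L=I_\varepsilon(U)$. There are states $\varphi,\psi$, with nonnegative amplitudes up to a global phase, for which a $(2/L,\varepsilon/4)$-witness exists.

*Proof.* The capacity is a norm and $I(V)\ge\|V\|$, so $L>0$. The compact convex set
$$\{V+E:I(V)\le L/2,\ \|E\|\le\varepsilon\}$$
does not contain $U$. Hence there is a matrix $Z$ of trace norm 1 with
$$1\ge\operatorname{Re}\langle Z,U\rangle>\varepsilon+\tfrac L2\,I^*(Z),\tag{3}$$
where $I^*$ is the norm dual to $I$.

To identify this norm, consider the set of matrices $Z'$ such that $|Z'_{yx}|\le a_yb_x$ for some nonnegative unit vectors $a,b$. The set is compact. It is convex because
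$$\lambda a_yb_x+(1-\lambda)a'_yb'_x\le\big(\lambda a_y^2+(1-\lambda)a_y'^2\big)^{1/2}\big(\lambda b_x^2+(1-\lambda)b_x'^2\big)^{1/2}.$$
Its support function at $V$ is $\max_{a,b}a^{\mathsf T}|V|b=I(V)$, so it is the unit ball of $I^*$. Thus (3) gives nonnegative unit vectors $a,b$ with $|Z_{yx}|\le(2/L)a_yb_x$.

The singular value decomposition also gives $Z_{yx}=\langle p_y,q_x\rangle$, for complex vectors with $\sum_y\|p_y\|^2=\sum_x\|q_x\|^2=1$. We combine the two factorizations by setting
$$\psi_y=\sqrt{\frac{a_y^2+\|p_y\|^2}2},\qquad\varphi_x=\sqrt{\frac{b_x^2+\|q_x\|^2}2},\qquad W_{yx}=\frac{Z_{yx}}{2\psi_y\varphi_x},$$
with $0/0=0$. Then $\varphi,\psi$ are unit vectors and $|W_{yx}|\le2/L$. Moreover, $W_{yx}$ is the inner product of $p_y/(\sqrt2\psi_y)$ and $q_x/(\sqrt2\varphi_x)$, and both have norm at most 1. Viewing complex vectors as real ones, we see that $\operatorname{Re}W$ and $\operatorname{Im}W$ are correlation matrices.

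By (3),
$$\sum_{y,x}\psi_y\varphi_x\operatorname{Re}W_{yx}\operatorname{Re}U_{yx}+\sum_{y,x}\psi_y\varphi_x\operatorname{Im}W_{yx}\operatorname{Im}U_{yx}=\tfrac12\operatorname{Re}\langle Z,U\rangle>\frac\varepsilon2.$$
If the first sum exceeds $\varepsilon/4$, take $C=\operatorname{Re}W$. Otherwise take $C=\operatorname{Im}W$ and replace $\psi$ by $i\psi$. ∎

The matching simulation is path sampling [VdN11, Sta14].

**Lemma 10.** Every $k$-use amplitude of $U$ can be estimated within $(1+\varepsilon)^k-1+\tau$, with probability $2/3$, using $O(k\lceil I_\varepsilon(U)^{2k}/\tau^2\rceil)$ nonadaptive queries.

*Proof.* Let $V$ attain $I_\varepsilon(U)$. Replacing $U$ by $V$ changes the amplitude by at most $(1+\varepsilon)^k-1$. The new amplitude is a sum over paths $(x_0,\dots,x_k)$, and each term is a known weight times at most $k+1$ oracle bits. The absolute weights sum to
$$|\psi|^{\mathsf T}|V_k|\cdots|V_1|\,|\varphi|\le I(V)^k,\qquad V_i\in\{V,V^\dagger\}.$$
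Sampling a path in proportion to its absolute weight gives an unbiased estimator of magnitude at most $I(V)^k$. Average independent samples and apply Chebyshev's inequality. ∎

**Lemma 11.** For $0<\varepsilon\le1/2$, we have $I_\varepsilon(U)\le4\sqrt{s_\varepsilon(U)}$ and $s_{2\varepsilon}(U)=O(nI_\varepsilon(U)^2/\varepsilon^2)$.

The proof is in Appendix A.

*Proof of Theorem 3.* For the lower bounds, combine Lemma 9 at $\varepsilon=104\eta$ with Theorem 6. For the upper bound, apply Lemma 10 with $k=1$, $\varepsilon=\eta/2$ and $\tau=\eta/4$, choosing $j$ afresh for each sample. ∎

*Proof of Theorem 4.* Lemma 11 gives (1)⇔(2), and Lemma 10 gives (1)⇒(3). The implication (3)⇒(4) is immediate, and Theorem 3 gives (5)⇒(1).

For (4)⇒(5), take a $T$-query algorithm. By a Chernoff bound and a union bound over inputs, there are $O(rN)$ decision trees of depth $T$ such that, on every promised input, at least $3/5$ of them are correct. Write each tree as a DNF with at most $2^T$ terms. Combine them with Ajtai's constant-depth, polynomial-size circuit for approximate majority [Ajt83]. ∎

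**Corollary 12.** Let $(U_n)$ be a uniform family of polynomial-size circuits that violates the conditions of Theorem 4. Relative to some oracle, the algorithm of Section 2 for $U_n$ decides a language in $\mathrm{BQP}\setminus\mathrm{PH}$.

*Proof.* Choose $\varepsilon$ such that $I_\varepsilon(U_n)$ is not polynomially bounded. Let $\eta=\varepsilon/104$, and take the states from Lemma 9. Store their conditional probabilities in a fixed part of the oracle, so that they can be prepared in polynomial time as in [GR02]. The rest of the oracle holds one promised instance for each $n$. The language consists of the strings $1^n$ whose instance has $\Phi\ge\eta$, and it is in BQP.

With all other oracle bits fixed, a PH machine on input $1^n$ is a constant-depth circuit of size $2^{\mathrm{poly}(n)}$ in the $n$th instance [FSS84]. By Theorem 6, for infinitely many $n$ it errs on some promised instance. We defeat the machines one at a time, each time choosing $n$ beyond all lengths already queried. ∎

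The stored table is unnecessary when the states are uniform, as they are in Example 14 and Section 6.

## 5 Any dispersing circuit gives an exponential speedup

Call $U$ *$(M,\beta)$-spread* if there are unit vectors $\chi_1,\dots,\chi_M$ with disjoint supports such that
$$\sum_x|\langle\chi_a|U|x\rangle|\ge\beta\sqrt N\qquad\text{for all }a.$$
An $(\alpha,\beta)$-dispersing circuit [HH08] is the case where $M\ge2^{\alpha n}$ and the $\chi_a$ are basis states. An $(\alpha,\beta)$-pseudo-dispersing circuit is the case where $M\ge2^{\alpha n}$ and $\chi_a=|a\rangle\otimes|\xi_a\rangle$.

**Theorem 13.** Let $U$ be $(M,\beta)$-spread, with $\beta$ constant. For suitable $\varphi,\psi$, the problem $\mathrm{Forr}_{\beta/41}(U,\varphi,\psi)$ requires $\Omega(\sqrt{M/n})$ randomized queries and depth-$d$ circuits of size $\exp(\Omega(M^{1/(4d-4)}))$. If the $\chi_a$ are basis states, then $O(\sqrt M)$ queries suffice for this problem.

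*Proof.* It is shown in [HH08] that for any complex numbers $z_x$ there are signs $\sigma_x$ with $|\sum\sigma_xz_x|\ge\frac2\pi\sum|z_x|$. After changing the phase of each $\chi_a$, we therefore have signs $\sigma_{ax}$ with
$$\sum_x\sigma_{ax}\langle\chi_a|U|x\rangle\ge\tfrac2\pi\beta\sqrt N.$$
Let $\varphi$ be uniform and let $\psi=M^{-1/2}\sum_a\chi_a$. Set $C_{yx}=\sigma_{ax}/\sqrt M$ when $y$ is in the support of $\chi_a$, and set the other rows to zero.

This is a correlation matrix: take $u_y=e_a$ (or $0$) and $v_x=(\sigma_{ax}/\sqrt M)_a$. Also
$$\langle B,C\rangle=\frac1{M\sqrt N}\sum_{a,x}\sigma_{ax}\operatorname{Re}\langle\chi_a|U|x\rangle\ge\frac{2\beta}\pi.$$
Since $13\pi<41$, Theorem 6 applies with $\delta=M^{-1/2}$.

For the upper bound we use the estimator of [AA18, BGGS21]. Each term of $\Phi$ is the mean of $h(y,x)=MN\,B_{yx}\,g(y)f(x)$, where $y$ is uniform in the support of $\psi$ and $x$ is uniform in $[N]$. Unitarity gives
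$$\mathbf Eh^2\le M,\qquad\mathbf E_y(\mathbf E_xh)^2\le1,\qquad\mathbf E_x(\mathbf E_yh)^2\le1.$$
Sample $T$ rows and $T$ columns independently, and average $h$ over all $T^2$ pairs. The variance is at most $M/T^2+2/T$, so $T=O(\sqrt M)$ suffices. ∎

For example, [HH08] shows that the Fourier transform over a group $G$ is $(\sum_\lambda d_\lambda,1/\sqrt2)$-spread, where the $d_\lambda$ are the dimensions of the irreps. It therefore gives a lower bound of $\Omega\big(\sqrt{\sum_\lambda d_\lambda/\log|G|}\big)$ queries.

The next circuit is neither dispersing nor flat, so the conditions of [HH08] and [BH13] both miss it.

**Example 14.** Let $n$ be even and $M=2^{n/2}$. Identify $\{0,1\}^n$ with $\mathbb F_M^2$. Let $\Pi$ project onto the $M$ characters indexed by the pairs $(u,u^3)$, and let $U=\mathbb 1-2\Pi$. This unitary has a polynomial-size circuit, and it moves each basis state by only $2\sqrt{M/N}=2^{1-n/4}$.

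The matrix $(N/M)\Pi$ is a Gram matrix of unit vectors $w_x$. Its off-diagonal entries have magnitude at most $2/\sqrt M$, by the Weil bound for cubic exponential sums [CU57]. Put
$$C=\tfrac12\big(\mathbb 1-(N/M)\Pi\big).$$
This is a correlation matrix, with $u_y=(e_y,-w_y)/\sqrt2$ and $v_x=(e_x,w_x)/\sqrt2$. Its diagonal is zero, and its other entries have magnitude at most $M^{-1/2}$. For uniform states,
$$\langle B,C\rangle=\frac1M\sum_{x\ne y}\Pi_{yx}^2=1-\frac MN.$$
By Theorem 6, this circuit gives a lower bound of $\Omega(2^{n/4}/\sqrt n)$ queries.

## 6 Most circuits of superlogarithmic length give a speedup

We use the model of [HH08]. A random circuit of length $t$ consists of $t$ independent Haar-random gates, each acting on a uniformly random pair of qubits. Below, $\varphi$ is the uniform superposition and $\psi$ is either $\varphi$ or $i\varphi$.

**Theorem 15.** Let $U$ be a random circuit of length $t$ on $n\ge4$ qubits. Let $t'=\min(t,\lfloor n/4\rfloor)$ and $\eta=1/104$.

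(a) With probability at least $1-(5/6)^{t'/2}$, for one of the two choices of $\psi$, the problem $\mathrm{Forr}_\eta(U,\varphi,\psi)$ requires $2^{\Omega(t')}$ queries and depth-$d$ circuits of size $\exp(2^{\Omega(t')})$.

(b) Every circuit of length $t$ has $R_{\eta'}(U)=O(\min(4^t,2^n))$ for every constant $\eta'$.

(c) There is a constant $c$ such that, if $t\ge cn\log n$, the query bound in (a) improves to $\Omega(2^{n/2}/n)$ with probability at least $1-2/n$.

Thus $t=\omega(\log n)$ is the exact threshold for a superpolynomial speedup. The bound in (c) is optimal up to the factor $n$, by the estimator in Theorem 13.

The proof uses the average collision probability
$$Q(U)=\frac1N\sum_{y,x}|U_{yx}|^4.$$

**Lemma 16.** Every unitary $U$ has a $(\sqrt{2Q(U)},1/4)$-witness for one of the two choices of $\psi$.

*Proof.* Let $\delta^2=2Q(U)$, and obtain $W$ from $U$ by zeroing the entries of magnitude greater than $\delta$. The removed entries have total squared magnitude at most $NQ(U)/\delta^2=N/2$. Hence one of $C=\operatorname{Re}W$ and $C=\operatorname{Im}W$ satisfies $\sum C_{yx}^2\ge N/4$.

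The rows of $C$ have norm at most 1, so it is a correlation matrix. The matching choice of $\psi$ gives $B=\operatorname{Re}U/N$ or $B=\operatorname{Im}U/N$, and then $\langle B,C\rangle\ge1/4$. ∎

In particular, $A^{\otimes n}$ gives an exponential speedup for every one-qubit gate $A$ that is neither diagonal nor antidiagonal, since $Q(A^{\otimes n})=Q(A)^n$.

*Proof of Theorem 15.* (a) Condition on the pairs chosen, and suppose they touch $m$ qubits. The law of $U$ is unchanged if we append an independent Haar-random one-qubit gate to each touched qubit.

The collision probability of $U|x\rangle$ is the expectation, on two copies of this state, of $(|00\rangle\langle00|+|11\rangle\langle11|)^{\otimes n}$. Averaging over a one-qubit gate turns its factor into $2/3$ times the projector onto the symmetric subspace. So the conditional expectation of $Q(U)$ is at most $(2/3)^m$.

Each of the first $t'$ gates touches a new qubit with conditional probability at least $1/2$. Therefore $\mathbf E\,Q(U)\le(5/6)^{t'}$. By Markov's inequality, $Q(U)\le(5/6)^{t'/2}$ with the stated probability. Now apply Lemma 16 and Theorem 6, using the $\delta^{-1/2}$ bound for queries.

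(b) Each two-qubit gate has capacity at most 2, and capacity is submultiplicative. Apply Lemma 10, or read the whole input.

(c) Dalzell, Hunter-Jones and Brandão [DHB22, Theorem 2] show that in this architecture the expected collision probability is at most $4/(2^n+1)$ once $t\ge\frac56n\ln n+O(n)$. For large enough $c$, all qubits are touched except with probability $1/n$. On that event, the expected collision probability does not depend on the input basis state. Markov's inequality gives $Q(U)\le4n/2^n$ with probability at least $1-2/n$. Apply Lemma 16 and Theorem 6. ∎

## 7 Any one-query algorithm is either easy or hard for PH

So far we have maximized over the states $\varphi,\psi$. The same method classifies each individual one-query algorithm. Its acceptance probability is a polynomial $p:\{\pm1\}^m\to[0,1]$ of degree at most 2 [BBC+01]. Define
$$\Lambda_\varepsilon(p)=\min\Big\{\sum_S|\hat q(S)|:\deg q\le2,\ \|p-q\|_\infty\le\varepsilon\Big\}.$$
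Sampling the monomials of $q$ estimates $p$ within $2\varepsilon$ using $O(1+\Lambda_\varepsilon(p)^2/\varepsilon^2)$ queries, as in [GM16]. We prove a converse.

**Theorem 17.** If $\Lambda_\varepsilon(p)\ge3$ and $\|F-p\|_\infty\le\varepsilon/52$, then some restriction of $F$ has $L_2(F_\pi)\ge\varepsilon\Lambda_\varepsilon(p)/104$.

*Proof.* Let $L=\Lambda_\varepsilon(p)$. Separating as in Lemma 9 gives a signed measure $\mu$ on the cube, with $\sum_z|\mu(z)|=1$, such that
$$1\ge\sum_z\mu(z)p(z)>\varepsilon+\frac L2\max_{|S|\le2}|\mu_S|,\qquad\text{where }\mu_S=\sum_z\mu(z)\prod_{i\in S}z_i.$$
In particular $|\mu_S|<2/L$ for $|S|\le2$.

The linear part of $p$ is $(p(z)-p(-z))/2$, so $\sum_{|S|\le1}|\hat p(S)|\le3/2\le L/2$. It follows that $\sum_{|S|=2}\hat p(S)\mu_S>\varepsilon$. By averaging over bipartitions, there is a partition $[m]=X\cup Y$ whose crossing pairs contribute more than $\varepsilon/2$.

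The matrix $C_{yx}=\mu_{\{x,y\}}$ is a correlation matrix, because its entries are the inner products of $z_y\operatorname{sgn}\mu(z)$ and $z_x$ in $L^2(|\mu|)$. By Lemma 7(a), $\mathbf E_{D_+}p-\mathbf E_{D_-}p>\varepsilon/13$. Hence $\mathbf E_{D_+}F-\mathbf E_{D_-}F>\varepsilon/26$, and Lemma 7(b) completes the proof. ∎

Fix $\varepsilon$, and suppose a classical algorithm estimates $p$ within $\varepsilon/104$. Take the median of $O(\log(1/\varepsilon))$ runs and clip it to $[0,1]$. The expected output is a function $F$ as in the theorem, and it is an average of Boolean decision trees. By Fact 8, the algorithm needs $\Omega(\Lambda_\varepsilon(p)/\sqrt{\log m})$ queries.

Similarly, let $\tau=1/\lceil52/\varepsilon\rceil$. Suppose that for each $\theta\in\{0,\tau,\dots,1-\tau\}$ a depth-$d$ circuit distinguishes $p\ge\theta+\tau$ from $p\le\theta$. The average of these circuits is again such an $F$. So one of them has size $\exp(\Omega(\Lambda_\varepsilon(p)^{1/(2d-2)}))$.

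This criterion for individual algorithms fails at two queries. Let $n\geq 2$ be even, and let $b:\mathbb F_2^n\to\{\pm1\}$ be bent, meaning that all its Fourier coefficients are $\pm N^{-1/2}$. Two Fourier samples from $f$ give an algorithm with acceptance probability
$$p(f)=\sum_{u:\,b(u)=1}\hat f(u)^4.$$
Classically, $O(n)$ random queries estimate all the $\hat f(u)$ to any constant accuracy. Summing over the large estimates then estimates $p$; compare [ZS26].

Now let $\chi_u$ be the character indexed by $u$. The functional $q\mapsto\mathbf E_u\,b(u)q(\chi_u)$ is $\pm N^{-1/2}$ on every monomial, and is at least $1/4$ on $p$. So every $1/8$-approximation of $p$, of any degree, has Fourier $L_1$ norm at least $\sqrt N/8$.

## Appendix A. Proof of Lemma 11

Let $V=V'+V''$ attain $s=s_\varepsilon(U)$. We may assume that the two supports are disjoint. The rows and columns of both parts then have Euclidean norm at most $\|V\|\le2$. By Cauchy–Schwarz, for every real vector $v$,
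$$\|\,|V'|v\|^2\le s\sum_{y,x}|V'_{yx}|^2v_x^2\le4s\|v\|^2.$$
The same argument applies to the transpose of $V''$, so $I(V)\le4\sqrt s$.

For the second bound we use a weighted form of entrywise sampling [AM07]. Let $V$ attain $L=I_\varepsilon(U)\ge1/2$, and define
$$J=\begin{pmatrix}0&|V|\\|V|^{\mathsf T}&0\end{pmatrix},\qquad w=\sum_{k\ge0}\Big(\frac J{2L}\Big)^k(1,\dots,1)^{\mathsf T}.$$
The vector $w=(a,b)$ is positive and satisfies $Jw\le2Lw$ entrywise. With $t_{yx}=b_x/a_y$, this says
$$\sum_x|V_{yx}|\,t_{yx}\le2L,\qquad\sum_y|V_{yx}|/t_{yx}\le2L.\tag{4}$$

Keep each nonzero entry independently with probability
$$p_{yx}=\min\{1,\ \lambda|V_{yx}|\max(t_{yx},1/t_{yx})\},$$
and divide each kept entry by $p_{yx}$. Put it in $V'$ if $t_{yx}\ge1$, and in $V''$ otherwise. By (4), each row of $V'$ and each column of $V''$ has at most $2\lambda L$ nonzero entries in expectation.

The error $V'+V''-V$ is a sum of independent mean-zero matrices, each with a single entry of magnitude at most $1/\lambda$. By (4), the entry variances sum to at most $2L/\lambda$ in every row and column. The matrix Bernstein inequality [Tro12, Theorem 1.6] gives
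$$\Pr\big[\|V'+V''-V\|\ge\varepsilon\big]\le2N\exp\Big(-\frac{\lambda\varepsilon^2/2}{2L+\varepsilon/3}\Big).$$
This is below $1/3$ when $\lambda$ is a large constant times $nL/\varepsilon^2$. By a Chernoff bound and a union bound, all the counts are $O(\lambda L)$ with probability at least $2/3$. Some outcome has both properties, so $s_{2\varepsilon}(U)=O(nL^2/\varepsilon^2)$. ∎

## Appendix B. Both exponents in Theorem 3 are attained

Take $U=H^{\otimes n}$. Each row of an $\varepsilon$-approximation has $L_1$ norm at least $(1-\varepsilon)\sqrt N$, so $I_\varepsilon(U)\ge(1-\varepsilon)\sqrt N$. Every one-query algorithm on $O(N)$ bits can be simulated with $O(\sqrt N)$ queries [BGGS21]. So the lower bound is tight up to the factor $\sqrt n$.

**Proposition 18.** There is a constant $\eta>0$ such that, for all large $K$, some unitary of dimension $N=K^7$ has $I_{\eta/2}(U)=O(\sqrt K)$ and $R_\eta(U)=\Omega(K/\log K)$.

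*Proof.* Take a random graph on $N$ vertices with edge probability $K/N$. With high probability, all degrees lie in $[K/2,2K]$. Also with high probability, every set of $T\le K$ vertices spans fewer than $2T$ edges, since the failure probability is at most
$$\sum_{T=1}^KN^T(T^2K/N)^{2T}\le\sum_{T\geq 1}K^{-T}.$$

Fix such a graph. By [BvH16], a random symmetric signing of its adjacency matrix has expected norm $O(\sqrt K+\sqrt{\log N})$. So for some constant $c\le1$ there is a symmetric matrix $A$, with entries $\pm c/\sqrt K$ on the edges and zero elsewhere, such that $\|A\|\le1$. Put
$$\lambda=c^2/104,\qquad\eta=\lambda^2,\qquad U=e^{i\lambda A}.$$
Since $\|U-\mathbb 1-i\lambda A\|\le\eta/2$, we have $I_{\eta/2}(U)=O(\sqrt K)$.

Let $\varphi$ be uniform and $\psi=i\varphi$. Then $C=A$ is a correlation matrix, and
$$\langle B,C\rangle=\frac{\operatorname{tr}(A\sin\lambda A)}N\ge\frac{\lambda\operatorname{tr}A^2}{2N}\ge\frac{\lambda c^2}4=26\eta.$$
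Join the input bits $f_j(x)$ and $g_j(y)$ whenever $A_{yx}\ne0$. In this new graph, any $T\le K$ bits span $O(T)$ edges. By (2), a successful algorithm with $T\le K$ queries yields a depth-$T$ decision tree $F$ with
$$\sum_{\text{edges }e}|\hat F(e)|=\Omega(\sqrt K).$$

We now bound this sum from above. Let $\sigma_e=\pm1$ be the sign of $\hat F(e)$. Run the tree on a uniform input $z$, and assume it queries exactly $T$ distinct bits $i_1,\dots,i_T$. Define
$$Y_t=\sum_{s<t:\ i_s\sim i_t}\sigma_{\{i_s,i_t\}}z_{i_s}.$$
Edges with an unqueried endpoint average to zero at each leaf. The terms $z_{i_t}Y_t$ are martingale differences. Therefore
$$\sum_e|\hat F(e)|=\mathbf E\Big[F\sum_tz_{i_t}Y_t\Big]\le\Big(\mathbf E\sum_tY_t^2\Big)^{1/2}.$$

For each fixed bit, the signed answers at its neighbors, taken in the order queried, are independent fair signs. Apply Hoeffding's inequality, with a union bound over all bits and all lengths $\ell\le2K$. Except with probability $K^{-3}$, every initial sum of $\ell$ such signs has square $O(\ell\log K)$.

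On this event, $\sum_tY_t^2=O(T\log K)$, because the queried bits span $O(T)$ edges. Off the event, the sum is at most $K^3$. Hence $\sqrt{T\log K}=\Omega(\sqrt K)$, which gives $T=\Omega(K/\log K)$. ∎
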